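# Sustaining synchronization at minimal cost via frequency-swept control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holding a heterogeneous oscillator population above a prescribed coherence level $R^*$ takes continuous effort. Physics-informed neural networks can find controls that do so, but they do not reveal how far these are from the cheapest one. We determine the minimal cost up to a constant factor for large all-to-all Kuramoto networks over long horizons, at every positive coupling below Kuramoto's threshold. The minimal power is of order $R^{*4}$. The lower bound holds for all controls and initial states. It is matched by an explicit control that sweeps the frequency of the mean field and meets the coherence constraint at every instant. Any control that produces a steadily rotating mean field needs power at least of order $R^{*3}$, and frequency compensation needs power of order one. Near full synchrony, by contrast, a phase-locked state is exactly optimal.

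## I. INTRODUCTION

Populations of coupled oscillators, from lasers to neurons and generators, often function only while their phases stay sufficiently aligned [1,2]. When the coupling is too weak to overcome the spread of natural frequencies, this alignment must be supplied from outside for as long as it is needed. A basic question is how little effort suffices.

Several approaches address parts of this question. Local feedback can stabilize locked states [3], and minimum-power waveforms can entrain uncoupled ensembles [4]. Optimal control has been applied to time-varying couplings, which can outperform static ones [5], and to the mean-field equation of identical oscillators [6]. Mean-field games describe the equilibria of heterogeneous populations and their stability [7,8].

Recently, Luo [9] required the order parameter to stay above a level $R^*$ after a target time $t^*$, and trained a physics-informed neural network to achieve this with small quadratic cost. The learned controls cost about as much as frequency compensation. That evidence is numerical and carries no optimality guarantee. O'Keeffe [10] has since obtained control laws and lower bounds for the time needed to synchronize identical oscillators, for which coherence costs nothing to keep. To our knowledge, the minimal cost of keeping a heterogeneous population coherent has not been determined.

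Here we solve Luo's problem up to a constant factor for large populations and long horizons. We construct a control of power $O(R^{*4})$ and prove that no control does better in order of magnitude. The construction improves on frequency compensation by a factor of order $R^{*-4}$, and on every steady strategy by a factor at least of order $1/R^*$.

## II. TRAJECTORY-LEVEL CONTROL FRAMEWORK

We consider the controlled Kuramoto–Sakaguchi network of Ref. [9],

$$
\dot\theta_i=\omega_i+K\sum_{j=1}^N\sin(\theta_j-\theta_i-\alpha)+u_i(t),\qquad
z=Re^{i\psi}=\frac1N\sum_j e^{i\theta_j}. \tag{1}
$$

The Kuramoto model is the case $\alpha=0$. The instantaneous cost, which we call power, and the integrated cost are

$$
P(t)=\frac1N\sum_i u_i^2,\qquad E=\int_0^T P\,dt .
$$

A square-integrable control is *admissible* if $R(t)\ge R^*$ throughout $[t^*,T]$, where $0<R^*\le1$ and $t^*>0$. Let $E_{\min}$ be the infimum of $E$ over admissible controls, and let $P_{\min}=\limsup_{T\to\infty}E_{\min}/T$. We write $\tau=T-t^*$ and use $\langle\cdot\rangle$ for the average over $[t^*,T]$.

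The frequencies are compared with a bounded probability density $g$ of finite variance $\sigma^2$. We assume that $g$ is positive and Hölder continuous on some interval. Set

$$
\kappa=KN,\qquad G=\sup g,\qquad \kappa_c=\frac{2}{\pi G}.
$$

For even unimodal $g$, $\kappa_c$ is Kuramoto's threshold, above which the infinite population with $\alpha=0$ has a coherent state without control [1,2].

Order the $\omega_i$ increasingly, and cut the line into consecutive intervals $I_i$ of $g$-mass $1/N$. The Wasserstein distance $W$ between the frequencies and $g$ is given by

$$
W^2=\sum_i\int_{I_i}(\omega-\omega_i)^2g\,d\omega .
$$

For independent samples from $g$, $W\to0$ almost surely as $N\to\infty$. Below, $c$ and $C$ are positive constants that depend only on $g,\kappa,\alpha$ and may change from line to line.

**Theorem 1.** *The following statements hold for arbitrary initial phases.*

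*(a) If $0<\kappa<\kappa_c\cos\alpha$, then for every $N$ and every control,*

$$
\langle R^2\rangle\le C\left(\langle P\rangle^{1/2}+W+1/\tau\right). \tag{2}
$$

*(b) Let $\kappa>0$ and $\alpha$ be arbitrary. If $N\ge R^{*-4}$ and $W\le1$, there is an admissible control with*

$$
E\le C\left[1+1/t^*+(R^{*4}+W^2)\,\tau\right]. \tag{3}
$$

*Consequently, if $0<\kappa<\kappa_c\cos\alpha$, $N\ge R^{*-4}$, $W\le cR^{*2}$ and $\tau\ge C(1+1/t^*)R^{*-4}$, then*

$$
\boxed{\,c\,R^{*4}\,\tau\le E_{\min}\le C\,R^{*4}\,\tau\,.} \tag{4}
$$

Equation (4) follows from (a) and (b) because an admissible control has $\langle R^2\rangle\ge R^{*2}$ and $E\ge\tau\langle P\rangle$.

## III. RICCATI DESCRIPTION OF NETWORKED KURAMOTO OSCILLATORS

For $\omega\in I_i$, put $\zeta(\omega,t)=e^{i\theta_i(t)}$ and $v(\omega,t)=u_i+\omega_i-\omega$. Then $z=\int g\zeta\,d\omega$, and Eq. (1) becomes, without approximation,

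$$
\dot\zeta=i(\omega+v)\zeta+\tfrac12(h-\bar h\zeta^2),\qquad h=\kappa e^{-i\alpha}z. \tag{5}
$$

With the norm $\|v\|^2=\int g|v|^2d\omega$, we have $\|v\|\le\sqrt P+W$.

Equation (5) has the Riccati form familiar from the Möbius and Ott–Antonsen reductions [11,12]. We compare it with

$$
\dot w=sw+\tfrac12(h-\bar hw^2),\qquad s=x+i\omega,\quad |w|<1. \tag{6}
$$

Define

$$
F=-\log(1-|w|^2),\quad m=\frac{|w|^2}{1-|w|^2},\quad S=\log|1-\bar w\zeta|^2,\quad q=\frac{\bar w\zeta}{1-\bar w\zeta}.
$$

The product $X=\bar w\zeta$ obeys $\dot X=(x+iv)X+\frac12(\bar h\zeta+h\bar w)(1-X)$. Direct differentiation then gives

$$
\dot F=2xm+\operatorname{Re}(\bar hw), \tag{7}
$$

$$
\dot S=-\operatorname{Re}(\bar h\zeta)-\operatorname{Re}(\bar hw)-2\operatorname{Re}[(x+iv)q]. \tag{8}
$$

As $\zeta$ varies, $q$ describes the circle of center $m$ and radius $\sqrt{m(1+m)}$. Hence

$$
|q-m|\le m+\tfrac12,\qquad \operatorname{Re}q\ge-\tfrac12 . \tag{9}
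$$

We also need a form of the Zakharov–Shabat trace formula [13], proved in Appendix A. The use of trace formulas to control solutions on average over the spectral parameter follows Deift and Killip [14].

**Lemma 1.** *Let $h$ be continuous. Let $w(\cdot,t_1)$ map $\operatorname{Re}s>0$ analytically into the unit disk, with $\int F\,d\omega<\infty$ on a line $\operatorname{Re}s=x>0$. The solution of Eq. (6) has the same properties at every $t_0<t_1$, and on that line*

$$
\Big[\int F\,d\omega\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\Big(2x\int m\,d\omega-\frac\pi2|h|^2\Big)dt. \tag{10}
$$

## IV. ANALYTICAL RESULTS

We first construct the control, then prove the lower bound and examine two limiting cases. Finally, we compare with baseline strategies.

### A. Synchronization regulation under frequency-swept control

Choose a rotating frame in which $g$ is positive and Hölder continuous on a neighborhood of $I=[-2d,2d]$. For small $R^*$, we prescribe the field

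$$
h=h_0e^{i\phi(t)},\qquad h_0=2\kappa R^*,\qquad \dot\phi=\nu(t).
$$

The frequency $\nu$ is a triangular wave between $-d$ and $d$. Each sweep lasts $1/\epsilon$, where $\epsilon=\Lambda R^{*2}$ and $\Lambda$ is a large constant. The task is to make the population generate the corresponding order parameter $z_0=e^{i\alpha}h/\kappa$, whose modulus is $2R^*$.

**Lemma 2.** *For large $\Lambda$ and sufficiently small $R^*$, Eq. (6) with $s=\mp\epsilon+i\omega$ has solutions $w_\pm(\omega,t)$, defined for all $t$, with the following properties.*

1. *$|w_\pm|\le C\Lambda^{-1/2}$, with $C$ independent of $\Lambda$.*
2. *$w_+$ and $w_-$ lie in the Hardy spaces $H^2$ of the upper and lower $\omega$ half-planes, respectively, and $\int(w_+-w_-)\,d\omega=\pi h$.*
3. *$|w_+-w_-|\le Ch_0\epsilon/\omega^2$ for $\omega\notin I$.*

The proof is in Appendix B. Split $g=g_++g_-$ into its upper and lower Hardy components [15]. Hölder continuity makes $g_-$ bounded on $I$. Define

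$$
B=\frac{e^{i\alpha}}{\pi\kappa}-g_-,\qquad A=\frac{B}{g}\,\mathbf 1_I,\qquad Q_\pm=\frac{w_\pm e^{-i\theta}}{1-w_\pm e^{-i\theta}} .
$$

At frequency $\omega$, we take the phase density and the control to be

$$
f=\frac{1+2\operatorname{Re}[(1+A)Q_+-AQ_-]}{2\pi},\qquad
U=-\frac{\epsilon}{\pi f}\operatorname{Im}[(1+A)Q_++AQ_-]. \tag{11}
$$

Superpositions of Poisson kernels appear in Refs. [16,17]. Here one kernel is damped forward in time and the other backward. Since $A$ is bounded, property 1 lets us fix $\Lambda$ so that $f\ge1/(4\pi)$. Then

$$
|U|\le CR^{*2}. \tag{12}
$$

The moments $f_k=\int e^{ik\theta}f\,d\theta$ equal $(1+A)w_+^k-Aw_-^k$ for $k\ge0$. For $k\ge1$, Eq. (6) gives

$$
\dot f_k=k\left[i\omega f_k+\tfrac12(hf_{k-1}-\bar hf_{k+1})\right]-k\epsilon\left[(1+A)w_+^k+Aw_-^k\right].
$$

The last term equals $ik\int e^{ik\theta}Uf\,d\theta$. Thus $f$ solves the continuity equation of

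$$
\dot\theta=\omega+\operatorname{Im}(he^{-i\theta})+U(\theta,\omega,t). \tag{13}
$$

It remains to check self-consistency. A product of two functions in the same Hardy space $H^2$ has zero integral, so $\int gw_+=\int g_-(w_+-w_-)$. Properties 2 and 3 now yield

$$
\int gf_1\,d\omega=z_0-\int_{\mathbb R\setminus I}B\,(w_+-w_-)\,d\omega=z_0+O(R^{*3}). \tag{14}
$$

Inputs of size $R^{*2}$ therefore sustain coherence of size $R^*$ at every instant. Appendix C removes the residual in Eq. (14) and transfers the construction to $N$ oscillators with arbitrary initial phases. This proves Theorem 1(b).

### B. Control cost under different conditions

To prove Theorem 1(a), we construct a bounded storage function, in the sense of Willems [18], that is depleted by coherence. Since $\kappa<\kappa_c\cos\alpha$, we can choose $g_0>G$ and small $b,r,\eta\in(0,\frac12)$ such that

$$
a=\kappa\cos\alpha-\tfrac\pi2(g_0+\eta)\kappa^2>0,\qquad
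\gamma=g_0\cos\pi b-G-2rg_0-2\eta>0. \tag{15}
$$

In this subsection $\epsilon>0$ is a free parameter. Let $\Gamma_j$ be the line $\operatorname{Re}s=x_j=2^j\epsilon$, with integrals taken in $d\omega$. Set $\eta_j=\eta(2^b-1)2^{-bj}$, so that $\sum_{j\ge1}\eta_j=\eta$.

Let $\mathcal S$ be the set of analytic maps $w$ from $\operatorname{Re}s>0$ into the unit disk with $\int_{\Gamma_0}F<\infty$. Define

$$
J(w,\boldsymbol\theta)=\int_{\Gamma_0}\left[gS-(g_0-g)F\right]-\sum_{j\ge1}\eta_j\int_{\Gamma_j}F,\qquad
V(\boldsymbol\theta)=\sup_{w\in\mathcal S}J. \tag{16}
$$

Because $J(0,\boldsymbol\theta)=0$ and $S\le\log4$, we have $0\le V\le\log 4$. The next lemma, proved in Appendix D, limits how quickly a control can replenish $V$.

**Lemma 3.** *The supremum in Eq. (16) is attained, and $V$ is Lipschitz. At any maximizer, with $q$ evaluated on $\Gamma_0$,*

$$
\|q\|^2\le C(1+\mathcal D),\qquad \mathcal D=\sum_{j\ge1}2^{(1-b)j}\int_{\Gamma_j}m. \tag{17}
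$$

*The constant is independent of $\epsilon$, $N$ and $\boldsymbol\theta$.*

Take a maximizer at time $t_1$ and evolve it backward under Eq. (6), using the actual field $h$. We compute the change in $J$ by applying Eq. (8) to $\int gS$, Eq. (7) to $\int gF$, and Eq. (10) to the unweighted integrals of $F$. The terms $\int g\operatorname{Re}(\bar hw)$ cancel. The change is therefore the time integral of

$$
-\operatorname{Re}(\bar hz)+\tfrac\pi2(g_0+\eta)|h|^2-2\int_{\Gamma_0}g\operatorname{Re}[(\epsilon+iv)q]
-2\epsilon\int_{\Gamma_0}(g_0-g)m-2\sum_{j\ge1}\eta_jx_j\int_{\Gamma_j}m .
$$

The first two terms sum to $-aR^2$. Also, $V=J$ at $t_1$ and $V\ge J$ earlier. Using Eq. (9), we obtain

$$
V(t_1)-V(t_0)\le\int_{t_0}^{t_1}\left(-aR^2+\epsilon+2\|v\|\|q\|-c\,\epsilon\mathcal D\right)dt .
$$

Divide by $t_1-t_0$ and let $t_0\uparrow t_1$. The function $F$ is bounded on $\Gamma_0$ at $t_1$ (Appendix D), and by Eq. (7) it stays bounded at nearby earlier times. Hence $\|q\|$ is continuous in time. Fatou's lemma shows that $\mathcal D$ is lower semicontinuous. For almost every $t_1$, therefore,

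$$
\dot V\le-aR^2+\epsilon+2\|v\|\|q\|-c\,\epsilon\mathcal D\le-aR^2+C\epsilon+C\|v\|^2/\epsilon ,
$$

where the last step uses Young's inequality and Eq. (17). Since $V$ is absolutely continuous in time,

$$
a\langle R^2\rangle\le\frac{\log4}{\tau}+C\epsilon+\frac C\epsilon\langle\|v\|^2\rangle .
$$

Choosing $\epsilon=\langle P\rangle^{1/2}+W$ proves Theorem 1(a). ∎

In two limiting cases the constants can be made explicit. Both are proved in Appendix E.

**Proposition 1 (no coupling).** *Let $K=0$, and let $g$ be uniform on $[-\delta,\delta]$. As $N\to\infty$ with $W\to0$, every limit point of $P_{\min}$ satisfies*

$$
\frac1{\pi^2}\le\frac{P_{\min}}{\delta^2R^{*4}}\le\frac13+o(1),\qquad R^*\to0 .
$$

**Proposition 2 (high coherence).** *Let $\alpha=0$, $\kappa\ge0$ and $R^*>1-2/N$. Let $\bar\omega$ and $\sigma_N^2>0$ be the mean and variance of the $\omega_i$. Then*

$$
P_{\min}=\min_{R(\boldsymbol\theta)\ge R^*}\frac1N\sum_i\left[\omega_i-\bar\omega-\kappa R\sin(\theta_i-\psi)\right]^2, \tag{18}
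$$

*and this value is attained by holding a phase-locked state. With $\lambda=\sqrt{2(1-R^*)}$, we have $\sqrt{P_{\min}}\ge\sigma_N-\kappa\lambda$. For a fixed network, equality holds up to $O(\lambda^3)$ as $\lambda\to0$.*

Proposition 2 covers the benchmark of Ref. [9], where $N=10$, $\kappa=0.5$ and the working level is $0.995$. There $\sqrt{P_{\min}}\ge\sigma_N-0.05$, so no controller can hold synchrony much more cheaply than frequency compensation, whose power is $\sigma_N^2$. The square-root singularity is also consistent with the steep rise in cost reported there as $R^*\to1$.

### C. Comparison with baseline strategies

A *steady* strategy produces a mean field of constant amplitude and frequency, up to fluctuations that vanish as $N\to\infty$. This includes linear and sinusoidal phase feedback whenever they settle into a stationary state in a rotating frame.

**Theorem 2.** *Let $0<\kappa<\kappa_c\cos\alpha$. Suppose that $z(t)=R_0e^{i(\Omega t+\psi_0)}+\tilde z(t)$ on $[t^*,T]$, with $0<R_0\le1$. Then*

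$$
\langle P\rangle^{1/2}+W+\langle|\tilde z|^2\rangle^{1/2}\ge cR_0^{3/2}-\frac{C}{\tau\sqrt{R_0}}. \tag{19}
$$

*Proof.* Rotate the frame so that the steady part of $h$ is $h_0=\kappa R_0>0$. Absorb the force due to $\tilde z$ into $v$, so that $\|v\|\le\sqrt P+W+\kappa|\tilde z|$.

Let $w$ be the root of $h_0w^2-2sw-h_0=0$ inside the unit disk. Take $x=\rho h_0$ for $|\omega|\le2h_0$ and $x=0$ otherwise, where $\rho>0$ is a small constant. This stationary solution of Eq. (6) depends only on $\omega/h_0$, stays away from the unit circle, and obeys $|w|\le h_0/|s|$. Thus $|S|\le C$ and $\|q\|^2\le Ch_0$.

Equation (7) gives $-h_0\operatorname{Re}w=2xm$. Lemma 1 on the full line $x=\rho h_0$ bounds the integral of this nonnegative quantity by $\pi h_0^2/2$. Equations (8) and (9) then give

$$
\frac{d}{dt}\int gS\,d\omega\le-\kappa R_0^2\cos\alpha+h_0|\tilde z|+\left(\tfrac\pi2+4\rho\right)Gh_0^2+C\sqrt{h_0}\,\|v\| .
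$$

For small $\rho$, the coefficient of $R_0^2$ is negative. Averaging over time and dividing by $\sqrt{R_0}$ proves Eq. (19). ∎

Partial frequency compensation, $u_i=-k(\omega_i-\bar\omega)$, only rescales the frequency density and replaces $\kappa_c$ by $|1-k|\kappa_c$. By Eq. (2) for the rescaled system, it can sustain coherence in a large population only if $k\ge1-\kappa/(\kappa_c\cos\alpha)$.

For large subcritical populations and long horizons, the comparison is as follows.

| Strategy | Power needed to keep $R\ge R^*$ |
|---|---|
| Frequency compensation, any gain | at least $[1-\kappa/(\kappa_c\cos\alpha)]^2\sigma^2$ |
| Any steady strategy | at least $cR^{*3}$ |
| Frequency-swept control | at most $CR^{*4}$ |
| Any admissible control | at least $cR^{*4}$ |

## V. DISCUSSION

The model and the coherence target are time independent, yet at small $R^*$ an efficient control must make the mean field unsteady. The mechanism can be read as a continuously renewed echo [19]. A frequency band contributes mainly when the sweep passes through it. Between visits, which are separated by times of order $R^{*-2}$, an input of size $R^{*2}$ can prepare its phases to refocus.

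These results also bear on learned controllers. At low coherence, a search restricted to stationary states misses the optimum by an unbounded factor. For $\alpha=0$ and $R^*>1-2/N$, the same restriction loses nothing in the long run.

The analysis has limits. It concerns all-to-all networks without noise, and the control is designed offline. The matching bounds require large $N$ and a long horizon, so we claim no improvement on the short transients simulated in Ref. [9]. The optimal prefactor is not determined, and our constants are not uniform as the threshold is approached. The construction allows any phase lag, including $\alpha=\pi/2$, but the lower bound requires $\kappa<\kappa_c\cos\alpha$.

## VI. CONCLUSION

Below the synchronization threshold, the least power that keeps a large Kuramoto network above the level $R^*$ is of order $R^{*4}$. A frequency-swept control attains this order from any initial state and for any target time. Steady synchronization cannot attain it as $R^*\to0$.

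## DATA AVAILABILITY

The results are analytical, and no numerical data were generated.

## APPENDIX A: PROOF OF THE TRACE FORMULA

By Eq. (7), $F$ grows backward in time at rate at most $|h|$. The solution therefore stays in the disk, and it is analytic in $s$. The function $\Psi(s)=-\int_{t_0}^{t_1}\bar hw\,dt$ is bounded and analytic, and Eq. (7) gives

$$
\operatorname{Re}\Psi=F(t_0)-F(t_1)+2x\int_{t_0}^{t_1}m\,dt .
$$

For real $y>x$, the Poisson formula reads

$$
\pi(y-x)\operatorname{Re}\Psi(y)=\int\frac{(y-x)^2}{(y-x)^2+\omega^2}\operatorname{Re}\Psi(x+i\omega)\,d\omega .
$$

As $y\to\infty$, the right side tends to $\int\operatorname{Re}\Psi\,d\omega$ by monotone convergence, because $\operatorname{Re}\Psi\ge-F(t_1)$ and $F(t_1)$ is integrable. For the left side, use

$$
w(y,t)=e^{-y(t_1-t)}w(y,t_1)-\tfrac12\int_t^{t_1}e^{-y(t'-t)}(h-\bar hw^2)\,dt' .
$$

Since $|w|^2\le F$, the Poisson formula gives $w(y,t_1)\to0$. Hence $w(y,t)\to0$ uniformly in $t$, and $y\Psi(y)\to\frac12\int|h|^2dt$. This proves Eq. (10), including the finiteness of its terms. ∎

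## APPENDIX B: RESPONSE TO THE SWEPT FIELD

By Eqs. (6) and (7), an infinitesimal displacement $\Delta w$ satisfies

$$
\frac d{dt}\log\frac{|\Delta w|}{1-|w|^2}=x(1+2m).
$$

For $x\le-\epsilon$, the forward flow thus contracts the hyperbolic metric $|dw|/(1-|w|^2)$ at rate at least $\epsilon$.

Let $\tilde w$ be a trial function with $|\tilde w|\le\frac12$ and residual $\mathcal R$ in Eq. (6), counting jumps as point masses. Flow $\tilde w(t')$ forward to time $t$. As $t'$ varies, the image traces a curve of hyperbolic speed at most $\frac43e^{-\epsilon(t-t')}|\mathcal R(t')|$.

For $\tilde w=0$, this curve converges as $t'\to-\infty$, uniformly in $s$. The limit $w$ solves Eq. (6) and is analytic in $s$. By contraction, every trial function gives the same limit. Summing over sweeps, each of duration $1/\epsilon$, gives

$$
|w-\tilde w|\le C\sup_{\text{sweeps}}\int_{\text{sweep}}|\mathcal R|\,dt \tag{B1}
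$$

with an absolute constant. The case $x\ge\epsilon$ follows by reversing time.

Put $D=\omega-\nu(t)$ and $\beta=|\dot\nu|=2d\epsilon$. The variable $Y=w_\pm e^{-i\phi}$ obeys

$$
\dot Y=(iD\mp\epsilon)Y+\tfrac{h_0}2(1-Y^2).
$$

*Property 1.* Choose $\Lambda$ so that $h_0^2/\beta=2\kappa^2/(d\Lambda)\le1$. Use the trial function $Y=ip$, where $p=h_0D/[2(D^2+\beta)]$. Then

$$
|\mathcal R|=\left|i\dot p\pm i\epsilon p+Dp-\tfrac{h_0}2(1+p^2)\right|\le\frac{2h_0\beta}{D^2+\beta}+\frac{\epsilon h_0}{\sqrt\beta}.
$$

Its integral over a sweep is at most $(2\pi+1)h_0/\sqrt\beta$. Since also $|p|\le h_0/(4\sqrt\beta)$, Eq. (B1) proves the claim.

*Property 2.* For large $|s|$, the trial function $-h/(2s)-\dot h/(2s^2)$ has residual $O(|s|^{-2})$, because $\dot h$ is Lipschitz. Hence $w=-h/(2s)+O(|s|^{-2})$ uniformly for $|x|\ge\epsilon$. This gives the Hardy-space property. Closing the contour shows that $w_\pm+h/(2s)$ integrates to zero, so

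$$
\int(w_+-w_-)\,d\omega=h\int\frac{\epsilon\,d\omega}{\epsilon^2+\omega^2}=\pi h .
$$

*Property 3.* For $\omega\notin I$ we have $|D|\ge|\omega|/2>d$. Now let $p$ be the small root of $Dp=\frac{h_0}2(1+p^2)$, for which $\partial_D^kp=O(h_0/|D|^{k+1})$. Use

$$
Y=ip+p_\pm,\qquad p_\pm=\frac{\dot p\pm\epsilon p}{D-h_0p}=O(h_0\epsilon/\omega^2).
$$

Within a sweep, the residual is $\dot p_\pm\pm\epsilon p_\pm+\frac{h_0}2p_\pm^2=O(h_0\epsilon^2/\omega^2)$. Each turning point adds a jump of size $O(h_0\epsilon/\omega^2)$. By Eq. (B1), both $w_+$ and $w_-$ equal $ipe^{i\phi}+O(h_0\epsilon/\omega^2)$. ∎

## APPENDIX C: REALIZATION IN A FINITE NETWORK

Let $R^*$ be small, and put $T_0=\min(\tau,R^{*-4})$. Independently for each $i$, draw $\Omega_i$ from the density $Ng\mathbf 1_{I_i}$ and draw $\Theta_i(0)$ from $f(\cdot,\Omega_i,0)$. Evolve $\Theta_i$ by Eq. (13) with $\omega=\Omega_i$, and set $Z=N^{-1}\sum_ie^{i\Theta_i}$.

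These paths solve Eq. (1) exactly under the control

$$
u_i=\Omega_i-\omega_i+U(\Theta_i,\Omega_i,t)+\kappa\operatorname{Im}\left[(z_0-Z)e^{-i(\alpha+\Theta_i)}\right].
$$

By Eq. (14), $Z(t)$ has mean $z_0+O(R^{*3})$. Its variance is at most $1/N\le R^{*4}$. Together with Eq. (12), this bounds the expectation of $P(t)$ by $C(W^2+R^{*4})$. Also, $|\dot Z|\le N^{-1}\sum_i|\Omega_i|+C$. Markov's inequality shows that, with probability at least $\frac12$,

$$
\int_0^{T_0}P\,dt\le C(W^2+R^{*4})T_0\quad\text{and}\quad\sup|\dot Z|\le C .
$$

Take a time grid of spacing $cR^*$. By Hoeffding's inequality, $|Z-z_0|\le R^*/2$ at every grid point, except with probability at most $CR^{*-5}e^{-cNR^{*2}}$. This is below $\frac14$ for small $R^*$. With probability at least $\frac14$, the cost bound therefore holds and $|Z|\ge R^*$ throughout $[0,T_0]$. Fix such a trajectory segment.

Any two configurations with $R\ge R^*$ can be joined within that set in unit time, at cost at most $C$. To see this, write $\theta_i=\psi+y_i$ with $|y_i|\le\pi$, and shrink all $y_i$ proportionally to zero. The quantity $N^{-1}\sum_i\cos y_i$ bounds $R$ from below and does not decrease. Then rotate the common phase and reverse the procedure to reach the second configuration. Speeds of at most $3\pi$ suffice.

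Steer linearly to the start of the segment during the last $\min(1,t^*)$ time units before $t^*$. This costs at most $C(1+1/t^*)$. Then alternate the segment with the joining path. At most $2\tau/T_0\le2(1+R^{*4}\tau)$ repetitions are needed, which gives Eq. (3).

If $R^*$ exceeds a fixed positive constant, steer instead to equal phases and apply $u_i=\bar\omega-\omega_i$. The power is at most $(\sigma+W)^2\le CR^{*4}$, so Eq. (3) again holds. ∎

## APPENDIX D: SENSITIVITY OF THE STORAGE FUNCTION

We use two standard facts [15]. The Schwarz–Pick lemma gives

$$
|w'|\le\frac{1-|w|^2}{2x},\qquad\text{hence}\qquad|\partial_\omega F|\le\frac1x. \tag{D1}
$$

For bounded analytic $\chi$, the Poisson formula gives

$$
\int_{\Gamma_j}|\chi|\le\int_{\Gamma_0}|\chi|. \tag{D2}
$$

*Existence.* Equation (D1) implies $\epsilon(\sup_{\Gamma_0}F)^2\le\int_{\Gamma_0}F$. Each $w\in\mathcal S$ is therefore bounded away from the unit circle on $\operatorname{Re}s\ge\epsilon$. Applying Eq. (D2) to each term of $F=\sum_{k\ge1}|w^{2k}|/k$ shows that $J$ is finite.

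Since $J\le\log4-(g_0-G)\int_{\Gamma_0}F$, we may restrict the supremum to the set where $\int_{\Gamma_0}F\le\log4/(g_0-G)$. By Montel's theorem and Fatou's lemma, this set is compact under locally uniform convergence. On it, $S$ and $q$ are uniformly bounded on $\Gamma_0$. Thus $J$ is upper semicontinuous in $w$ and uniformly Lipschitz in $\boldsymbol\theta$. A maximizer exists, and $V$ is Lipschitz.

*Local estimate.* Let $w$ be a maximizer, and fix $j_0\ge1$ with $\arcsin2^{-j_0}\le\pi b/2$. Suppose that $L=x_j$ with $j\ge j_0$, and that $|w(L+i\omega_0)|\le r$. We claim that, on $\Gamma_0$,

$$
\int_{|\omega-\omega_0|\le L}(1+m)\,d\omega\le CL,\qquad 1+m(\omega_0)\le C\,2^{(1-b)j}. \tag{D3}
$$

Translate so that $\omega_0=0$, and define

$$
\varphi(s)=\Big(\frac L{s+\epsilon}\Big)^b\frac{L^2}{L^2-s^2},\qquad \chi=\varphi\,[w-w(L)].
$$

The pole at $L$ cancels, so $\chi$ is bounded and analytic. On the strip $0<x\le\epsilon$, we have $|\arg(L^2-s^2)|\le\arcsin(\epsilon/L)$. Hence $\varphi$ is bounded there, with $|\arg\varphi|\le\pi b$.

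Equation (15) implies $r<\cos\pi b$. For small $\mu>0$, we thus have on the strip

$$
|w-\mu\chi|\le|1-\mu\varphi|+\mu r|\varphi|\le1-\mu|\varphi|(\cos\pi b-r)+\tfrac12\mu^2|\varphi|^2<1 .
$$

By the maximum principle and the integrability of $\chi$ on $\Gamma_0$, $w-\mu\chi$ belongs to $\mathcal S$. Differentiating $J$ at $\mu=0^+$ gives

$$
\int_{\Gamma_0}\operatorname{Re}\left\{\bar\chi\left[\frac{g\zeta}{1-\bar w\zeta}+\frac{(g_0-g)w}{1-|w|^2}\right]\right\}+\sum_{k\ge1}\eta_k\int_{\Gamma_k}\frac{\operatorname{Re}(\bar\chi w)}{1-|w|^2}\le0 .
$$

There are three contributions.

- The part $\varphi w$ of $\chi$ contributes the integrand $\operatorname{Re}\{\bar\varphi[g_0m+g(q-m)]\}$. By Eq. (9), this is at least $|\varphi|[g_0m\cos\pi b-G(m+\frac12)]$.
- The part $\varphi w(L)$ contributes an integrand of modulus at most $2rg_0|\varphi|(1+m)$.
- The sum over $k$ has modulus at most $2\eta\int_{\Gamma_0}|\varphi|(1+m)$. This follows from Eq. (D2), applied to each term of $|\chi|(1+m)=\sum_{n\ge0}|\chi w^{2n}|$.

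With $\gamma$ from Eq. (15), these estimates give

$$
\gamma\int_{\Gamma_0}|\varphi|\,m\le C\int_{\Gamma_0}|\varphi|\le CL .
$$

For $|\omega|\le L$ we have $|\varphi|\ge c$, which proves the first bound in Eq. (D3). For $|\omega|\le\epsilon$ we have $|\varphi|\ge c(L/\epsilon)^b$. On that interval, Eq. (D1) shows that $1+m=e^F$ is at least $e^{-1}$ times its value at the center. This proves the second bound.

*Summation over scales.* Let $j(\omega)$ be the least $j\ge j_0$ with $|w(x_j+i\omega)|\le r$. It exists because $w\to0$ as $x\to\infty$. Put $\mathcal E_j=\{\omega:j(\omega)=j\}$. On $\mathcal E_{j_0}$, Eq. (D3) gives $m\le C$.

For $j>j_0$, partition the line into intervals of length $x_j$. Let $\Delta$ be one that meets $\mathcal E_j$ at a point $\omega_0$. Then $|w(x_{j-1}+i\omega_0)|>r$. By Eq. (D1), $|w|\ge r/2$ on $\Gamma_{j-1}$ over a part of $\Delta$ of length at least $rx_{j-1}$. Hence $\int_\Delta m(x_{j-1}+i\omega)\,d\omega\ge cx_j$.

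Using both parts of Eq. (D3), we find

$$
\int_{\Delta\cap\mathcal E_j}[1+m(\epsilon+i\omega)]^2d\omega\le C2^{(1-b)j}x_j\le C2^{(1-b)j}\int_\Delta m(x_{j-1}+i\omega)\,d\omega .
$$

Sum over $\Delta$ and $j$. Since $|q|\le2(1+m)$, $g\le G$ and $\int g=1$, Eq. (17) follows. ∎

## APPENDIX E: THE TWO LIMITING CASES

*Proof of Proposition 1.* The lower bound uses a one-sided Fourier energy of the kind employed by Dietert [20]. Put $p=g\zeta e^{-i\omega t}$, so that $\dot p=ivp$, and define

$$
\hat p(\xi,t)=\int pe^{i\omega\xi}d\omega,\qquad V_0=\int_t^\infty|\hat p|^2d\xi .
$$

Then $\hat p(t,t)=z(t)$. By Plancherel's theorem, $\int_{\mathbb R}|\hat p|^2d\xi$ is constant and $0\le V_0\le2\pi G$. Consequently,

$$
\dot V_0=-R^2+\operatorname{Re}\int\operatorname{sgn}(\xi-t)\,\overline{\hat p}\;\widehat{ivp}\,d\xi\le-R^2+2\pi G\|v\| .
$$

Equation (2) thus holds with $C=2\pi G=\pi/\delta$, which gives the lower bound.

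For the upper bound we use Kahane's theorem [21]: there are phases $\phi_1,\dots,\phi_M$ such that $|\sum_ke^{i(\phi_k+ky)}|=(1+o(1))\sqrt M$, uniformly in $y$, as $M\to\infty$.

Divide $[-\delta,\delta]$ into $M$ equal bins, and divide the ordered oscillators into $M$ nearly equal groups. Run group $k$ at the central frequency of bin $k$, with phase offset $\phi_k$. In the limit $N\to\infty$, the power is $\delta^2/(3M^2)$ and $R(t)=(1+o(1))/\sqrt M$ uniformly in time. Taking $M=(1-o(1))R^{*-2}$ completes the proof. ∎

*Proof of Proposition 2.* Work in the frame where $\bar\omega=0$. The uncontrolled vector field is $\nabla\Phi$, where $\Phi=\sum_i\omega_i\theta_i+\frac12\kappa NR^2$. Therefore

$$
NP=|\dot{\boldsymbol\theta}|^2+|\nabla\Phi|^2-2\dot\Phi .
$$

While $R>1-2/N$, no phase can be opposite to $\psi$. Each continuous difference $\theta_i-\psi$ then varies by less than $2\pi$. Since $\sum_i\omega_i=0$, the change in $\Phi$ over $[t^*,T]$ is bounded independently of $T$. This gives the lower bound in Eq. (18). It is attained by holding a minimizing configuration with $\mathbf u=-\nabla\Phi$.

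The Cauchy–Schwarz inequality gives $N^{-1}\sum_i\sin^2(\theta_i-\psi)\le1-R^2\le\lambda^2$, so $\sqrt{P_{\min}}\ge\sigma_N-\kappa\lambda$. Conversely, the configuration $\theta_i=\lambda\omega_i/\sigma_N$ has $R\ge1-\lambda^2/2=R^*$. There $\partial_i\Phi=(1-\kappa\lambda/\sigma_N)\omega_i+O(\lambda^3)$, which gives the matching upper bound. ∎
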